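# Normalized solutions of scalar field equations with a prescribed number of nodes, without oddness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial solutions of $-\Delta u+\mu u=g(u)$ in $\mathbb R^N$ with $\int u^2=m$, where $g$ is merely continuous and mass subcritical. For odd $g$, Hirata and Tanaka found $k$ solutions when $m$ exceeds a threshold $m_k$. We remove the oddness assumption and prescribe both the number of nodes and the sign at the origin. For each such nodal type we characterize the masses that admit a solution of negative energy, and we find a solution of least energy. For odd $g$, we prove that the Hirata–Tanaka thresholds are exactly these nodal thresholds. We also replace their sufficient condition for all thresholds to vanish by an explicit necessary and sufficient one.

## 1. Introduction

Let $N\ge2$, $p=2+4/N$ and $H=H^1_{\rm rad}(\mathbb R^N)$, and let $\|\cdot\|$ be the $L^2$ norm. We consider
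$$-\Delta u+\mu u=g(u)\ \text{ in }\mathbb R^N,\qquad u\in S_m:=\{u\in H:\|u\|^2=m\},\tag{$P_m$}$$
where $\mu\in\mathbb R$ is unknown. With $G(s)=\int_0^sg$, the energy and the action are
$$F(u)=\tfrac12\|\nabla u\|^2-\int G(u),\qquad I_\mu(u)=F(u)+\tfrac\mu2\|u\|^2 .$$
We assume throughout:

* **(H1)** $g\in C(\mathbb R)$ and $g(s)=o(s)$ as $s\to0$.
* **(H2)** As $|s|\to\infty$, $g(s)=o(|s|^{q-1})$ for some $q\in(2,2^*)$, and $\limsup G(s)/|s|^p\le0$. Here $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$.
* **(H3)** $G(s_-)>0$ and $G(s_+)>0$ for some $s_-<0<s_+$.

A nonzero radial solution is $C^2$ and solves a linear ODE with the continuous coefficient $g(u)/u-\mu$. Hence $u(0)\ne0$, and all zeros (*nodes*) are simple. We say that $u$ has **type $(k,\sigma)$**, where $k\ge0$ and $\sigma=\pm$, if it has exactly $k$ nodes in $0<r<\infty$ and $\sigma u(0)>0$.

### Previous results

For odd $g$ put
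$$a_k(\mu)=\inf_\zeta\max I_\mu\circ\zeta,\qquad m_k=2\inf_{\mu>0}\frac{a_k(\mu)}\mu .$$
Here $\zeta$ runs over the odd continuous maps from the closed unit ball of $\mathbb R^k$ to $H$ with $I_\mu\circ\zeta<0$ on the boundary, and $\inf\emptyset=\infty$.

Hirata and Tanaka [HT, Theorem 0.2] assume that $g$ is odd and $o(|s|^{p-1})$ at infinity. They prove that $(P_m)$ has at least $k$ solutions of negative energy for $m>m_k$. If $g(s)/(|s|^{4/N}s)\to\infty$ as $s\to0$, they show that all $m_k$ vanish, so that every mass admits infinitely many solutions. If $g(s)=O(|s|^{p-1})$ at $0$, they show that $m_k>0$.

Jeanjean and Lu [JL1] extended the multiplicity theorem to odd Sobolev-subcritical $g$ with $\limsup_{|s|\to\infty}g(s)s/|s|^p\le0$. Their condition at the origin is
$$\lim_{s\to0}G(s)/|s|^p=\infty.\tag{1.1}$$
They use the Ljusternik–Schnirelmann levels
$$E_k(m)=\inf\Big\{\sup_AF:\ A\subset S_m\text{ closed and symmetric, }\operatorname{genus}A\ge k\Big\},$$
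and they also find nonradial solutions for $N\ge4$.

Other related work covers:

* minimizers [Sh, JL2] and solutions of positive energy [JL3, CGT];
* infinitely many sign-changing solutions for a class of $C^1$ nonlinearities [ZZZZ];
* power nonlinearities on bounded domains [DDGS, So];
* multiplicity without oddness when the linear operator has compact resolvent and $g(s)/|s|$ is strictly increasing [GW].

For *fixed* $\mu$, solutions with prescribed nodes are classical under additional hypotheses on $g$ [MTW, BW]. These results do not prescribe the mass unless $g$ is homogeneous. To my knowledge, no earlier result on $(P_m)$ for the general class of [HT] gives arbitrarily many solutions without oddness, or prescribes a positive number of nodes.

### New results

Let $G^\pm=\max\{\pm G,0\}$. For $s_-<0<s_+$ as in (H3) put
$$\Gamma=\min\{G(s_-),G(s_+)\},\qquad \ell=\frac1\Gamma\int_{s_-}^{s_+}\sqrt{G^-(s)+\Gamma}\,ds,$$
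and define
$$\Lambda=\inf_{s_\pm}\ \max\{s_-^2,s_+^2\}\,\ell^N\in[0,\infty).$$
If $G\ge0$ on $[-s,s]$ and $G(\pm s)>0$, the choice $s_\pm=\pm s$ gives
$$\Lambda\le2^N\big(s^p/\min\{G(s),G(-s)\}\big)^{N/2}.\tag{1.2}$$
In particular, (1.1) implies $\Lambda=0$.

**Theorem A.** *Assume (H1)–(H3). There are numbers $M_k^\sigma\in[0,\infty)$, for $k\ge0$ and $\sigma=\pm$, with $\max_\sigma M_k^\sigma\le\min_\sigma M_{k+1}^\sigma$, such that the following hold.*

1. *$(P_m)$ has a solution of type $(k,\sigma)$ with negative energy **if and only if** $m>M_k^\sigma$.*
2. *For $m>M_k^\sigma$ there is a solution $u_k^\sigma$ of least energy among all solutions of type $(k,\sigma)$. Its multiplier is positive. For $k\ge1$,*
$$\max\{F(u_{k-1}^+),F(u_{k-1}^-)\}<F(u_k^\sigma)<0 .$$
3. *$M_k^\sigma\le C_N\Lambda(k+1)^N$, where $C_N=(3N)^N|B_1|$. Thus if $\Lambda=0$, for instance under (1.1), every type occurs for every $m>0$. In that case $F(u_k^\pm)\to0$ as $k\to\infty$.*
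4. *If $\limsup_{s\to0}G(s)/|s|^p<\infty$, then $M_k^\sigma\ge c\,(k+1)^N$ with $c>0$ independent of $k$. So the order $k^N$ is exact.*

**Theorem B.** *Assume in addition that $g$ is odd.*

1. *$M_k^+=M_k^-=m_{k+1}$ for all $k\ge0$.*
2. *$E_{k+1}(m)<0$ if and only if $m>m_{k+1}$, and then $E_{k+1}(m)=F(u_k^\pm)$. In particular, the negative Ljusternik–Schnirelmann levels are strictly increasing.*
3. *$c_N\Lambda\le m_1\le m_k\le C_N\Lambda k^N$, where $c_N>0$ depends only on $N$. Hence the following are equivalent:*
   * *$\Lambda=0$;*
   * *every mass admits a solution of negative energy;*
   * *every mass admits infinitely many solutions of negative energy.*

By Theorem B(1), Theorem A contains [HT, Theorem 0.2] with the same thresholds. Moreover, for odd $g$ and $m\le m_{k+1}$, no solution of negative energy has $k$ or more nodes.

For example, every type occurs at every mass for $g(s)=(s^+)^a-(s^-)^b$ with any $a,b\in(1,1+4/N)$. For odd $g$ with $G\ge0$ near $0$, (1.2) and Theorem A(4) show that this happens exactly when $\limsup_{s\to0}G(s)/|s|^p=\infty$.

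### Method

We take a minimax over simplices of functions with ordered, alternating components. Section 4 deforms such a simplex by a convex–concave iteration that lowers the energy and creates no sign changes. Brouwer degree then replaces the genus. Combining a sign-change-diminishing process with topology is an idea found in [BT] for iterations and in [CMT] for the heat flow. For the relation between nodes and minimax levels in Sturm–Liouville problems, see [He].

Section 5 proves the converse bound: every solution of negative energy generates an almost optimal simplex. We cut the solution at its extrema, dilate the pieces independently, and reassemble them by maxima and minima. This extends the dilation path of Jeanjean and Tanaka [JT] to nodal solutions, with no monotonicity of $g(s)/|s|$.

## 2. Preliminaries

We regard elements of $H$ as continuous functions of $r>0$ and write $u^\lambda(x)=u(x/\lambda)$. We use the compactness of $H\subset L^q$ and the Strauss and Gagliardo–Nirenberg inequalities
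$$r^{N-1}u(r)^2\le C\|u\|\|\nabla u\|,\qquad\int|u|^p\le C\|u\|^{4/N}\|\nabla u\|^2.\tag{2.1}$$
Every solution $u\in H$ of $-\Delta u+\mu u=g(u)$ satisfies the Pohozaev identity
$$I_\mu(u)=\tfrac1N\|\nabla u\|^2.\tag{2.2}$$
See [St, BL]. In particular, $F(u)<0$ implies $\mu>0$.

We have $|g(s)|\le\varepsilon|s|+C_\varepsilon|s|^{q-1}$. Hence $\int G(u)$ and $\int g(u)u$ are weakly sequentially continuous on $H$. On bounded subsets of $H$, $\int G(u)$ is uniformly continuous for the $L^q$ norm, and therefore also for the $L^2$ norm.

**Lipschitz approximation.** Let $b(s)=g(s)/s$, $b(0)=0$, and $\chi_n(s)=\min\{1,(n+1-|s|)^+\}$. Choose compactly supported Lipschitz functions $b_n$ with $|b_n-\chi_nb|\le1/n$, even if $g$ is odd. Then $g_n(s)=sb_n(s)$ is globally Lipschitz, and
$$|g_n(s)-g(s)|\le\varepsilon_n(|s|+|s|^{q-1}),\qquad\varepsilon_n\to0.\tag{2.3}$$
Let $G_n$ and $F_n$ be the corresponding primitive and energy. Then $F_n\to F$ uniformly on bounded subsets of $H$.

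The integral $\int_0^s\chi_ng$ is an average of values of $G$ at points between $0$ and $s$. So (H2) gives $G(s),G_n(s)\le C_\varepsilon s^2+\varepsilon|s|^p$, uniformly in $n$. By (2.1), for fixed $m$,
$$F(u),\,F_n(u)\ge\tfrac14\|\nabla u\|^2-C\|u\|^2\qquad\text{if }\|u\|^2\le m.\tag{2.4}$$

The type of a radial Dirichlet solution in a ball is defined by counting its interior nodes.

**Lemma 1.** *Let $(\tilde g_n,\tilde F_n,\Omega_n)$ be either $(g_n,F_n,B_n)$ for all $n$, or $(g,F,\mathbb R^N)$ for all $n$. Let $u_n\in H_0^1(\Omega_n)$ be radial solutions of $-\Delta u_n+\mu_nu_n=\tilde g_n(u_n)$ with*
$$\|u_n\|^2\le m,\qquad\|u_n\|^2\to m,\qquad\limsup\tilde F_n(u_n)\le c<0 .$$
*Then $(P_m)$ has a solution $u$ with finitely many nodes and $F(u)\le c$ such that, along a subsequence, $u_n$ has the same type as $u$.*

*Proof.* By (2.4), $u_n$ is bounded in $H$. Testing the equation with $u_n$ shows that $\mu_n$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ and $\mu_n\to\mu$. By (2.3), $-\Delta u+\mu u=g(u)$ and $F(u)\le c$. So $\mu>0$ by (2.2). Moreover,
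$$\|\nabla u_n\|^2+\mu_n\|u_n\|^2=\int\tilde g_n(u_n)u_n\to\int g(u)u=\|\nabla u\|^2+\mu\|u\|^2 .$$
Thus $u_n\to u$ in $H$, and $u\in S_m$. The uniform subcritical growth and elliptic regularity give convergence in $C^1_{\rm loc}$.

Choose $\delta>0$ such that $g(s)/s\le\mu/2$ and $\tilde g_n(s)/s\le\mu/2<\mu_n$ for $0<|s|\le\delta$ and large $n$. By (2.1) there is $R_*$ with $|u_n|,|u|\le\delta$ for $r\ge R_*$. If $u_n$ had a node $r_0\ge R_*$, testing with $u_n1_{\{r>r_0\}}$ would give $u_n=0$ beyond $r_0$. This is impossible because nodes are simple. The same holds for $u$.

So all nodes lie in $(0,R_*)$. Since $u(0)\neq0\neq u(R_*)$ and the nodes of $u$ are simple, $C^1$ convergence on $[0,R_*]$ gives the claim. ∎

## 3. Nodal simplices

Fix $(k,\sigma)$. Put $\sigma_i=(-1)^i\sigma$ and $\Delta_k=\{t\in[0,1]^{k+1}:t_0+\dots+t_k=1\}$.

A **$(k,\sigma)$-simplex** is a map $\gamma=\gamma_0+\dots+\gamma_k:\Delta_k\to H\setminus\{0\}$ such that each $\gamma_i:\Delta_k\to H$ is continuous *for the $L^2$ norm*, and:

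* **(S1)** $\sigma_i\gamma_i(t)\ge0$, and $\gamma_i(t)=0$ if $t_i=0$;
* **(S2)** if $i<j$, $\gamma_i(t)(r)\ne0$ and $\gamma_j(t)(r')\ne0$, then $r<r'$.

It has *mass $m$* if $\gamma(\Delta_k)\subset S_m$. Define
$$c_k^\sigma(m)=\inf\Big\{\sup_{\Delta_k}F\circ\gamma:\ \gamma\text{ is a }(k,\sigma)\text{-simplex of mass }m\Big\}.$$
By (2.4), this number is not $-\infty$, and a simplex of mass $m$ with $\sup F\circ\gamma<\infty$ is bounded in $H$.

For $u\neq0$ let $\mathcal N_mu=u^\lambda\in S_m$, where $\lambda=(m/\|u\|^2)^{1/N}$. The map $\mathcal N_m$ is odd and $L^2$-continuous, and it takes simplices to simplices. Since $F(u^\lambda)\le\lambda^NF(u)$ for $\lambda\ge1$,
$$F(\mathcal N_mu)\le F(u)\qquad\text{if }\|u\|^2\le m\text{ and }F(u)<0.\tag{3.1}$$
Also, $F(u^\lambda)\to F(u)$ as $\lambda\to1$, uniformly on bounded sets. Hence there is $M_k^\sigma\in[0,\infty]$ with
$$\{m>0:c_k^\sigma(m)<0\}=(M_k^\sigma,\infty).\tag{3.2}$$
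This defines the thresholds in Theorem A.

We say that $u$ *has the pattern $(j,\sigma)$* if there are $0<r_0<\dots<r_j$ with $\sigma_iu(r_i)>0$ for all $i$. For $u\neq0$, the number of sign changes $Z(u)$ is the supremum of those $j$ for which $u$ has a pattern $(j,\pm)$.

For $u=\gamma(t)$, the points of a pattern belong to components with strictly increasing indices. Therefore
$$\gamma(t)\text{ never has the pattern }(k,-\sigma),\qquad Z(\gamma(t))\le k-1\ \text{ for }t\in\partial\Delta_k.\tag{3.3}$$
A solution with $Z\ge k$ and without the pattern $(k,-\sigma)$ has type $(k,\sigma)$.

## 4. From a simplex to a solution

**Proposition 2.** *Let $c<0$.*

1. *If $F\circ\gamma\le c$ for a $(k,\sigma)$-simplex $\gamma$ of mass $m$, then $(P_m)$ has a solution of type $(k,\sigma)$ with $F\le c$.*
2. *If $g$ is odd and $F\le c$ on a closed symmetric set $A\subset S_m$ of genus at least $k+1$, then $(P_m)$ has a solution with $F\le c$ whose number of nodes is finite and at least $k$.*

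*Proof.* In case 1 put $A=\gamma(\Delta_k)$. In both cases $A$ is bounded in $H$.

**Step 1: reduction to a ball.** Let $\eta_R(r)=\min\{1,(2-r/R)^+\}$. By (2.1), $\eta_Ru\to u$ in $L^q$ as $R\to\infty$, uniformly for $u\in A$. Also $\|\nabla(\eta_Ru)\|\le\|\nabla u\|+\|u\|/R$. Hence $F(\eta_Ru)\le c+o(1)$ uniformly, and by (2.4), $\|\eta_Ru\|$ stays away from $0$.

For large $n$, the map $\Pi_nu=\mathcal N_m(\eta_{\sqrt n}u)$ therefore sends $A$ into $S_m\cap H^1_0(B_n)$, with a bound in $H$ independent of $n$. By (3.1) and (2.3),
$$\sup_AF_n\circ\Pi_n\le c_n<0,\qquad c_n\to c .$$
The map $\Pi_n$ is odd and $L^2$-continuous. In case 1, $\Pi_n\gamma$ is again a $(k,\sigma)$-simplex. We fix such an $n$ in Steps 2–5.

**Step 2: the iteration.** Let $X$ be the radial subspace of $H_0^1(B_n)$, with norm $\|\nabla\cdot\|$, and let $\mathcal C=\{u\in X:\|u\|^2\le m\}$. Put
$$K=n+\operatorname{Lip}g_n,\qquad h(s)=g_n(s)+Ks,\qquad J(u)=F_n(u)+\tfrac K2(m-\|u\|^2).$$
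The function $h$ is Lipschitz and strictly increasing, and $h(0)=0$. For $u\in\mathcal C$, let $Tu$ be the minimizer over $\mathcal C$ of
$$Q_u(v)=\tfrac12\|\nabla v\|^2-\int h(u)v .$$
Thus $Tu$ is the projection in $X$ of $(-\Delta)^{-1}h(u)$ onto the closed convex set $\mathcal C$. It follows that $T$ is Lipschitz from the $L^2$ norm to the $X$ norm. It is odd if $g$ is odd. The Euler–Lagrange equation is
$$-\Delta Tu+\nu(u)Tu=h(u),\qquad\nu(u)\ge0.\tag{4.1}$$
If $u\ne0$, then $Tu\ne0$. Testing (4.1) with $Tu$ shows that $\nu$ is $L^2$-continuous on $\mathcal C\setminus\{0\}$.

The primitive of $h$ is convex, so $J(Tu)-J(u)\le Q_u(Tu)-Q_u(u)$. By minimality on a convex set,
$$J(Tu)\le J(u)-\tfrac12\|\nabla(Tu-u)\|^2.\tag{4.2}$$

**Step 3: no pattern is created.** Suppose that $v,f\in X$ and $-\alpha\Delta v+\beta v=f$, with $\alpha>0$ and $\beta\ge0$. If $O$ is a component of $\{r:v(r)\ne0\}$, testing with $v1_O$ gives $\int_Ofv>0$. So $f$ has the sign of $v$ at some point of $O$. Hence every pattern of $v$ is a pattern of $f$.

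Join $u\in\mathcal C\setminus\{0\}$ to $Tu$ by the two consecutive paths
$$(1-s)u+s\,h(u),\qquad\big(s(-\Delta+\nu(u))+1-s\big)^{-1}h(u),\qquad0\le s\le1.\tag{4.3}$$
They stay in $X\setminus\{0\}$. They are $L^2$-continuous in $(s,u)$; for the second path this follows by expansion in Dirichlet eigenfunctions. Since $h(u)$ has the sign of $u$ at every point, every pattern occurring along these paths is a pattern of $u$. In particular, $Z(Tu)\le Z(u)$.

**Step 4: for every $j$ there is $u\in\Pi_nA$ with $Z(T^ju)\ge k$.** This is trivial for $k=0$. For $k\ge1$ define
$$P(u)=\Big(\int u\,|x|^l\,dx\Big)_{l=0}^{k-1}\in\mathbb R^k .$$
If $u\neq0$ and $Z(u)\le k-1$, there is a nonzero polynomial $\omega$ of degree at most $k-1$ with $\omega(r)u(r)\ge0$. Then $P(u)\ne0$. So it suffices to find a zero of $P\circ T^j\circ\Pi_n$ on $A$. In case 2 this map is odd and continuous, and a zero exists by the definition of the genus.

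In case 1, write $\gamma$ for $\Pi_n\gamma$. By (3.3) and Step 3, the homotopy (4.3) produces no zero of $P$ over $\partial\Delta_k$. Hence the Brouwer degree $\deg(PT^j\gamma,\Delta_k,0)$ is independent of $j$. To compute it for $j=0$, put
$$P_s(t)=\Big(\sum_{i=0}^k\int\gamma_i(t)\,\big((1-s)|x|+si\big)^l\,dx\Big)_{l=0}^{k-1},\qquad 0\le s\le 1.$$
For $t\in\partial\Delta_k$, at least one and at most $k$ of the $\gamma_i(t)$ are nonzero. By (S2), the images of the sets $\{\gamma_i(t)\ne0\}$ under $r\mapsto(1-s)r+si$ remain ordered. Some polynomial of degree at most $k-1$ therefore has sign $\sigma_i$ on the $i$-th image, for every $i$. So $P_s(t)\ne0$.

We have $P_0=P\gamma$ and $P_1(t)=L(w(t))$, where $w_i(t)=\int|\gamma_i(t)|$ and
$$L(w)=\Big(\sum_{i=0}^k\sigma_i\,i^l\,w_i\Big)_{l=0}^{k-1}\qquad(0^0=1).$$
By the Vandermonde determinant, $L$ has rank $k$. Its kernel is spanned by the vector $\big(\binom ki\big)_{i=0}^k$, whose entries are all positive.

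For $t\in\partial\Delta_k$, the vector $(1-s)w(t)+st$ is nonzero and has a zero entry, so it is not in $\ker L$. Thus $P_1$ has the same degree as $L|_{\Delta_k}$. The latter is the restriction of an affine isomorphism whose zero is interior to $\Delta_k$. The degree is therefore $\pm1$, and the claim follows.

**Step 5: a fixed point.** Choose $u_j\in\Pi_nA$ with $Z(T^{2j}u_j)\ge k$. We have $J(u_j)\le c_n$, and $J\ge F_n$ on $\mathcal C$. By (2.4) and (4.2), there are indices $i_j\le j$ such that $v_j=T^{i_j}u_j$ is bounded in $X$ and $\|\nabla(Tv_j-v_j)\|\to0$.

Along a subsequence, $v_j\to v\in\mathcal C$ in $L^2$. Then $Tv_j\to Tv$ in $X$, so $v_j\to v=Tv$ in $X$. Also $J(v)\le c_n<0<J(0)$, so $v\neq0$. By (4.1),
$$-\Delta v+(\nu(v)-K)v=g_n(v)\quad\text{in }B_n .$$
In particular, $v(0)\ne0$, and all zeros of $v$ in $(0,n]$ are simple.

Suppose that $y_j\in\mathcal C$ and $y_j\to v$ in $L^s$, with $2\le s<\infty$. Then $h(y_j)\to h(v)$ in $L^s$ and $\nu(y_j)\to\nu(v)$. So $Ty_j\to v$ in $W^{2,s}$ by (4.1). Iterating with the Sobolev embedding, we find $d=d(N)$ such that $T^dv_j\to v$ in $C^1(\overline{B_n})$.

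All these functions vanish at $r=n$. Hence $T^dv_j$ and $v$ have the same patterns for large $j$. Since $i_j+d\le2j$ for large $j$, Step 3 gives $Z(v)\ge k$. In case 1, Step 3 and (3.3) also exclude the pattern $(k,-\sigma)$, so $v$ has type $(k,\sigma)$.

**Step 6: the limit $n\to\infty$.** The solution from Step 5 satisfies $F_n(v)\le J(v)\le c_n$. By (2.4) and $K\ge n$, it also satisfies $0\le m-\|v\|^2\le C/n$. Lemma 1 completes the proof. ∎

## 5. From a solution to a simplex

**Proposition 3.** *Let $u$ be a solution of $(P_m)$ of type $(k,\sigma)$, with multiplier $\mu>0$.*

1. *For every $\varepsilon>0$ there is a $(k,\sigma)$-simplex $\gamma$ of mass $m$ with*
$$I_\mu(\gamma(t)^\lambda)\le I_\mu(u)+\varepsilon(1+\lambda^N)\qquad(t\in\Delta_k,\ \lambda>0).$$
*In particular, $c_k^\sigma(m)\le F(u)$.*
2. *If $k\ge1$, then $c_{k-1}^+(m)<F(u)$ and $c_{k-1}^-(m)<F(u)$.*

*Proof.* Put $W(s)=\frac\mu2s^2-G(s)$, so that $u''+\frac{N-1}ru'=W'(u)$. Let $z_0<\dots<z_{k-1}$ be the nodes, and number the nodal intervals $0,\dots,k$.

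Let $\rho_0=0$. For $1\le i\le k$, let $\rho_i$ be a maximum point of $|u|$ on the $i$-th nodal interval. Put $\alpha_i=u(\rho_i)$, $\rho_{k+1}=\infty$ and $\alpha_{k+1}=0$.

**Step 1: the range of $u$ beyond $\rho_i$.** Let $Y_i$ be the closure of $u([\rho_i,\infty))$ for $i\le k$, and let $Y_{k+1}=\{0\}$. These are intervals containing $0$, and $Y_{i+1}\subset Y_i$. We claim that
$$W(s)\ge W(\alpha_i)\quad\text{and}\quad\sigma_is\le\sigma_i\alpha_i\qquad\text{for }s\in Y_i.\tag{5.1}$$
This is trivial for $i=k+1$. For $i\le k$ we have $u'(\rho_i)=0$, so the equation gives
$$W(u(r))-W(\alpha_i)=\tfrac12u'(r)^2+(N-1)\int_{\rho_i}^r\frac{u'(\tau)^2}\tau\,d\tau\qquad(r\ge\rho_i).$$
This proves the first inequality. It also shows that $u(r)=\alpha_i$ only if $u$ is constant on $[\rho_i,r]$. If $\sigma_iu$ exceeded $\sigma_i\alpha_i$ beyond $\rho_i$, then $u$ would later return to $\alpha_i$, because $u(\infty)=0$. This is impossible, which proves the second inequality.

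**Step 2: layers.** For $0\le i\le k$ define
$$w_i(r)=u\big(\min\{\max\{r,\rho_i\},\rho_{i+1}\}\big),\qquad e_i(w)=\int\Big(\tfrac12|\nabla w|^2+W(w)-W(\alpha_{i+1})\Big).$$
Put $D_i=\frac12\|\nabla w_i\|^2>0$ and $U_i=\int(W(w_i)-W(\alpha_{i+1}))$. The equation gives
$$\frac d{dr}\Big[r^N\big(\tfrac12u'^2-W(u)+W(\alpha_{i+1})\big)\Big]=-r^{N-1}\Big[\tfrac{N-2}2u'^2+N\big(W(u)-W(\alpha_{i+1})\big)\Big].$$
Integrate over $(\rho_i,\rho_{i+1})$. The upper boundary term vanishes; for $i=k$ it does so along a sequence $r\to\infty$, by integrability. The lower boundary term accounts for the part of $U_i$ where $w_i\equiv\alpha_i$. We obtain $(N-2)D_i+NU_i=0$. Therefore, for all $\theta>0$,
$$e_i(w_i^\theta)=D_i\Big(\theta^{N-2}-\tfrac{N-2}N\theta^N\Big)\le\tfrac2ND_i .$$
By (2.2), $\sum_i\frac2ND_i=I_\mu(u)$.

We now replace $w_k$ by $\eta_Rw_k$, with $R\ge\rho_k+1$ and $\eta_R$ as in Section 4. We put $z_k=2R$ and keep the numbers $D_i$ unchanged. Since $\eta_Rw_k\to w_k$ in $H$, the new $w_k$ satisfies
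$$e_k(w_k^\theta)\le\tfrac2ND_k+\delta_R(1+\theta^N),\qquad\delta_R\to0\ \text{ as }R\to\infty.$$

Set $w_i^0\equiv\alpha_{i+1}$, so that $e_i(w_i^0)=0$. For all $\theta\ge0$, the function $w_i^\theta$ takes values in $Y_i$ and satisfies $\sigma_iw_i^\theta\ge\sigma_i\alpha_{i+1}$. For $i<k$, the last inequality uses the choice of $\rho_{i+1}$.

**Step 3: gluing.** For $\theta=(\theta_0,\dots,\theta_k)\in[0,\infty)^{k+1}$ define, by downward induction,
$$v_{k+1}=0,\qquad\sigma_iv_i=\max\{\sigma_iw_i^{\theta_i},\ \sigma_iv_{i+1}\},\qquad V_\theta=v_0 .$$
Each $v_i$ is Lipschitz, has compact support, and takes values in $Y_i$. Also $V_{\lambda\theta}=(V_\theta)^\lambda$.

Define $v_i^*$ by $\sigma_iv_i^*=\min\{\sigma_iw_i^{\theta_i},\sigma_iv_{i+1}\}$. Both entries of this minimum are at least $\sigma_i\alpha_{i+1}$, by Step 2 and (5.1). So $v_i^*$ lies between $\alpha_{i+1}$ and $v_{i+1}$, and hence in $Y_{i+1}$. By (5.1), $W(v_i^*)\ge W(\alpha_{i+1})$.

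At each point, the pair $(v_i,v_i^*)$ is a permutation of $(w_i^{\theta_i},v_{i+1})$. The same holds almost everywhere for the gradients. Hence
$$I_\mu(v_i)\le I_\mu(v_i)+e_i(v_i^*)=e_i(w_i^{\theta_i})+I_\mu(v_{i+1}).$$
Summing over $i$ gives
$$I_\mu(V_\theta)\le\sum_{i:\ \theta_i>0}\tfrac2ND_i+\delta_R(1+\theta_k^N).\tag{5.2}$$

We also need a lower bound for the mass. Fix $\tau\in(0,1)$ such that $\sigma_ju\ge|\alpha_j|/2$ on $[\rho_j,\rho_j+\tau]$ for all $j\le k$. Suppose that $\theta_j=\max_i\theta_i>0$ and $r/\theta_j\in(\rho_j,\rho_j+\tau)$. For $i<j$ we have $w_i^{\theta_i}(r)=\alpha_{i+1}$, so $v_i(r)=v_{i+1}(r)$. Thus $|V_\theta(r)|=|v_j(r)|\ge|\alpha_j|/2$. Consequently,
$$\|V_\theta\|^2\ge\kappa\max_i\theta_i^N,\tag{5.3}$$
with $\kappa>0$ independent of $R$.

**Step 4: the simplex.** For $t\in\Delta_k$ let $y_{-1}=0$, $y_i=t_0+\dots+t_i$ and $\theta_i(t)=y_i/z_i$. For $r>0$, the number $\sigma_iw_i^{\theta_i}(r)$ is positive if $r<y_i$ and zero if $r=y_i$. If $r>y_i$, it is negative for $i<k$ and zero for $i=k$.

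Given $0<r\le1$, let $j$ be the least index with $r\le y_j$. For $i<j$, the values $v_i(r)$ and $v_{i+1}(r)$ have the same sign (or both vanish). So $V_\theta(r)$ has the sign of $v_j(r)$.

* If $r<y_j$, this sign is $\sigma_j$.
* If $r=y_j$, then $\sigma_{j+1}v_{j+1}(r)\ge0$, and so $v_j(r)=0$.

In the same way, $V_\theta(r)=0$ for $r>1$.

It follows that the functions $V_{\theta(t)}1_{(y_{j-1},y_j)}$ belong to $H$, sum to $V_{\theta(t)}\ne0$, and satisfy (S1) and (S2). They are $L^2$-continuous in $t$ by dominated convergence. Hence
$$\gamma(t)=\mathcal N_mV_{\theta(t)}=V_{\lambda(t)\theta(t)}$$
is a $(k,\sigma)$-simplex of mass $m$. By (5.3), $(\lambda(t)\theta_k(t))^N\le m/\kappa$. Now (5.2) gives
$$I_\mu(\gamma(t)^\lambda)\le I_\mu(u)+\delta_R\big(1+\lambda^Nm/\kappa\big).$$
Taking $R$ large proves assertion 1.

Now let $k\ge1$. The restriction of $\gamma$ to the face $t_0=0$ is a $(k-1,-\sigma)$-simplex on which $\theta_0=0$. Letting $R\to\infty$ in (5.2) gives
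$$c_{k-1}^{-\sigma}(m)\le F(u)-\tfrac2ND_0 .$$
Next take $t\in\Delta_{k-1}$, with $\theta_i=y_i/z_i$ for $i<k$ and $\theta_k=0$. Then $v_k=0$, and the same sign analysis shows that $\mathcal N_mV_{\theta(t)}$ is a $(k-1,\sigma)$-simplex. By (5.2),
$$c_{k-1}^\sigma(m)\le F(u)-\tfrac2ND_k .$$
This proves assertion 2. ∎

Letting $r\to\infty$ in the identity of Step 1 gives $W(\alpha_i)<0$, and so $G(\alpha_i)>0$, for $i\le k$. Thus (H3) is necessary for a sign-changing radial solution with $\mu>0$ to exist.

## 6. Proof of Theorem A

**Assertions 1 and 2.** Let $m>M_k^\sigma$, so that $c_k^\sigma(m)<0$. Proposition 2 gives solutions of type $(k,\sigma)$ with energies at most $c_k^\sigma(m)+o(1)$. Lemma 1 then gives a solution $u_k^\sigma$ of that type with $F(u_k^\sigma)\le c_k^\sigma(m)$.

Conversely, let $u$ be any solution of $(P_m)$ of type $(k,\sigma)$ with $F(u)<0$. Its multiplier is positive, so Proposition 3 gives $c_k^\sigma(m)\le F(u)<0$. Hence $m>M_k^\sigma$.

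This proves assertion 1. It also shows that $F(u_k^\sigma)=c_k^\sigma(m)$ is the least energy of its type. Proposition 3(2) gives the strict ordering of the energies and, by (3.2), the ordering of the thresholds.

**Assertion 3.** We use plateau functions, in the spirit of [BL]. Fix $s_\pm$, $\Gamma$ and $\ell$ as in the definition of $\Lambda$. Let $\varphi:\mathbb R\to[s_-,s_+]$ solve
$$\varphi'=\sqrt{2(G^-(\varphi)+\Gamma)},\qquad\varphi(0)=0,$$
until it reaches $s_\pm$, and let it be constant beyond those points. Then $\int_{\mathbb R}\varphi'^2=\sqrt2\,\Gamma\ell$, and
$$\tfrac12\varphi'^2-G(\varphi)\le\varphi'^2-\Gamma\quad\text{a.e.}$$

Put $\rho=3N(k+1)\ell$, $y_{-1}=0$ and $y_i=\rho(t_0+\dots+t_i)$. The functions
$$\gamma_i(t)(r)=\varphi\big(\sigma_i\min\{r-y_{i-1},\,y_i-r\}\big)\,1_{(y_{i-1},y_i)}(r)$$
define a $(k,\sigma)$-simplex. It satisfies $\|\gamma(t)\|^2\le|B_1|\rho^N\max\{s_-^2,s_+^2\}$ and
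$$F(\gamma(t))\le\|\nabla\gamma(t)\|^2-\Gamma|B_\rho|\le|B_1|\rho^{N-1}\Gamma\big(2\sqrt2\,N(k+1)\ell-\rho\big)<0 .$$
By (3.1), $M_k^\sigma\le|B_1|\rho^N\max\{s_-^2,s_+^2\}$. Taking the infimum over $s_\pm$ gives the stated bound. In particular, $M_k^\sigma$ is finite.

Suppose that $\Lambda=0$. The sequence $F(u_k^\sigma)$ increases with $k$. If its limit were negative, Lemma 1 would give infinitely many $u_k^\sigma$ of the same type, which is absurd. So the limit is $0$.

**Assertion 4.** The hypothesis and (H2) give $G(s)\le C_0|s|^p$ on $\mathbb R$. Below, $c$ and $C$ denote positive constants depending only on $N$ and $C_0$.

Let $m>M_k^\sigma$, and take a simplex $\gamma$ of mass $m$ with $\sup F\circ\gamma<0$. It is bounded in $H$, so the functions $\pi_i(t)=\int|\gamma_i(t)|^p$ are continuous. The map $t\mapsto(\pi_i(t)/\sum_j\pi_j(t))_i$ sends every face of $\Delta_k$ into itself, and hence is onto. Choose $t$ at which all $\pi_i$ are equal.

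The scaling $v\mapsto\lambda^{N/2}v(\lambda\,\cdot)$ preserves the mass and multiplies both $\|\nabla v\|^2$ and $\int|v|^p$ by $\lambda^2$. Applying it to the components $\gamma_i(t)$, we obtain functions $f_i$ with ordered supports and
$$\int|f_i|^p=1,\qquad\sum_i\|\nabla f_i\|^2\le2C_0(k+1),\qquad\sum_i\|f_i\|^2=m .$$
Call $i$ *good* if $\|\nabla f_i\|^2\le8C_0$ and $\|f_i\|^2\le4m/(k+1)$. At least $(k+1)/2$ indices are good.

Let $(r_i,r_i')$ be the smallest interval containing $\{f_i\ne0\}$. For good $i$, (2.1) gives $\|f_i\|\ge c$ and, if $r_i>0$,
$$1\le\|f_i\|^2\sup|f_i|^{4/N}\le C\|f_i\|^{2+2/N}r_i^{-2(N-1)/N}.$$
Hence
$$\|f_i\|\ge c(1+r_i)^\beta,\qquad\beta=\frac{N-1}{N+1}.$$

If $r_i'<\infty$, writing $f_i(r)=-\int_r^{r_i'}f_i'$ gives $\|f_i\|\le(r_i'-r_i)\|\nabla f_i\|$. So $r_i'-r_i\ge c(1+r_i)^\beta$ for every good $i$. By the mean value theorem, $(1+r)^{1-\beta}$ increases by at least a fixed positive constant across each good interval.

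The last good index therefore satisfies $(1+r_i)^{1-\beta}\ge c(k+1)$. For this index,
$$\frac{4m}{k+1}\ge\|f_i\|^2\ge c(k+1)^{2\beta/(1-\beta)}=c(k+1)^{N-1}.$$
This proves assertion 4. ∎

## 7. Proof of Theorem B

Since $g$ is odd, we drop $\sigma$ from $M_k^\sigma$ and $c_k^\sigma$.

**Step 1: if $m>m_{k+1}$, then $E_{k+1}(m)<0$.** Choose $\mu>0$ and a map $\zeta$ admissible for $a_{k+1}(\mu)$ with $\max I_\mu\circ\zeta<\mu m/2$. We have $I_\mu(v^\lambda)\le\lambda^NI_\mu(v)$ for $\lambda\ge1$. So we may attach a collar of dilations to $\zeta$ and assume that $\|\zeta\|^2>m$ on the boundary sphere.

The set $O=\{\xi:\|\zeta(\xi)\|^2<m\}$ is a bounded symmetric open neighbourhood of $0$ in $\mathbb R^{k+1}$. By the Borsuk–Ulam theorem, the compact set $\zeta(\partial O)\subset S_m$ has genus at least $k+1$. On this set, $F=I_\mu-\mu m/2<0$.

**Step 2: if $E_{k+1}(m)<0$, then $m>M_k$ and $c_k(m)\le E_{k+1}(m)$.** Let $E_{k+1}(m)<c<0$. Proposition 2(2) gives a solution with $j\ge k$ nodes and energy at most $c$. Theorem A then gives $c_k(m)\le c_j(m)\le c$.

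**Step 3: if $m>M_k$, then $E_{k+1}(m)\le c_k(m)$ and $m>m_{k+1}$.** Let $u=u_k^+$, with multiplier $\mu>0$. Let $\Sigma=\{\xi\in\mathbb R^{k+1}:\sum|\xi_i|=1\}$. We claim that for every $\varepsilon>0$ there is an odd map $\psi:\Sigma\to S_m$, continuous in $H$, with
$$I_\mu(\psi(\xi)^\lambda)\le I_\mu(u)+\varepsilon(1+\lambda^N)\qquad(\xi\in\Sigma,\ \lambda>0).\tag{7.1}$$

Take $\gamma$ from Proposition 3(1), with $\varepsilon/2$ in place of $\varepsilon$, and put
$$\psi_0(\xi)=\sum_i\operatorname{sgn}(\xi_i)\,\gamma_i(|\xi_0|,\dots,|\xi_k|).$$
This map into $S_m$ is odd, $L^2$-continuous by (S1), and bounded in $H$. Since $G$ is even, it satisfies (7.1) with $\varepsilon/2$.

The operator $(1-\delta\Delta)^{-1}$ is continuous from $L^2$ to $H^1$ and does not increase $\|\nabla v\|$. It moves $v$ by at most $\sqrt\delta\,\|\nabla v\|$ in $L^2$. Apply it to $\psi_0(\xi)$, and multiply by the positive scalar that restores the mass. Call the result $\psi(\xi)$. As $\delta\to0$, uniformly in $\xi$,
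$$\|\nabla\psi\|^2\le\|\nabla\psi_0\|^2+o(1),\qquad\int G(\psi)=\int G(\psi_0)+o(1).$$
Since $\lambda^{N-2}\le1+\lambda^N$, (7.1) follows for small $\delta$.

The set $\psi(\Sigma)$ has genus at least $k+1$. Taking $\lambda=1$ in (7.1) and letting $\varepsilon\to0$ gives $E_{k+1}(m)\le F(u)=c_k(m)$.

Now fix $\varepsilon$ so small that $\mu'=\mu-4\varepsilon/m>0$ and $F(u)+4\varepsilon<0$. By (7.1),
$$I_{\mu'}(\psi(\xi)^\lambda)\le I_\mu(u)+\varepsilon-\varepsilon\lambda^N .$$
The right side is negative at some large $\lambda=\lambda_1$. For $\tau\in[0,1]$ and sufficiently small $\lambda_0>0$,
$$I_{\mu'}(\tau\psi(\xi)^{\lambda_0})\le\tfrac12\lambda_0^{N-2}\|\nabla\psi(\xi)\|^2+C\lambda_0^N\le I_{\mu'}(\psi(\xi)^{\lambda_0})+2C\lambda_0^N\le I_\mu(u)+2\varepsilon .$$

On the ray through $\xi$, follow first $\tau\psi(\xi)^{\lambda_0}$ for $0\le\tau\le1$, and then $\psi(\xi)^\lambda$ for $\lambda_0\le\lambda\le\lambda_1$. This defines a map admissible for $a_{k+1}(\mu')$. Hence
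$$a_{k+1}(\mu')\le I_\mu(u)+2\varepsilon=\tfrac12\mu'm+F(u)+4\varepsilon<\tfrac12\mu'm ,$$
and so $m>m_{k+1}$.

Steps 1–3 prove assertions 1 and 2.

**Step 4: assertion 3.** The upper bound is Theorem A(3), and $m_1\le m_k$ follows from the ordering of the thresholds. It remains to prove $M_0\ge c_N\Lambda$. We may assume that $\Lambda>0$.

Put $\Phi(s)=\int_0^{|s|}\sqrt{G^-}$. If $s>0$ and $G(s)>0$, the choice $s_\pm=\pm s$ gives
$$\Big(\frac\Lambda{s^2}\Big)^{1/N}\le\ell\le\frac{2\Phi(s)}{G(s)}+\frac{2s}{\sqrt{G(s)}} .$$
One of the last two terms is at least half of the left side. Therefore
$$G^+(s)\le4\Lambda^{-1/N}\Phi(s)|s|^{2/N}+16\Lambda^{-2/N}|s|^p\qquad(s\in\mathbb R).\tag{7.2}$$

Let $m>M_0$, let $u=u_0^+$, and put $D=\frac12\|\nabla u\|^2+\int G^-(u)>0$. Hölder's inequality and the Sobolev inequality in $W^{1,1}$ give
$$\int\Phi(u)|u|^{2/N}\le m^{1/N}\|\Phi(u)\|_{L^{N/(N-1)}}\le Cm^{1/N}\int\sqrt{G^-(u)}\,|\nabla u|\le Cm^{1/N}D .$$
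Since $F(u)<0$, (7.2) and (2.1) now yield
$$D<\int G^+(u)\le C\Big[(m/\Lambda)^{1/N}+(m/\Lambda)^{2/N}\Big]D,$$
where $C$ depends only on $N$. Thus $m\ge c_N\Lambda$.

Finally, if $\Lambda=0$, Theorem A(3) gives infinitely many solutions of negative energy at every mass. If every mass admits one such solution, then $E_1(m)<0$ for all $m$. So $m_1=0$, and hence $\Lambda=0$. ∎
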